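\documentclass[11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\theoremstyle{plain}
\newtheorem{tm}{Theorem}[section]
\newtheorem{lem}[tm]{Lemma}
\newtheorem{cor}[tm]{Corollary}
\newtheorem{fact}[tm]{Fact}
\newtheorem*{tm*}{Theorem}
\newtheorem*{clm*}{Claim}
\theoremstyle{definition}
\newtheorem{dfn}[tm]{Definition}
\newtheorem{rem}[tm]{Remark}

\newcommand{\om}{\omega}
\newcommand{\es}{\mathbb{E}}
\newcommand{\OR}{\mathrm{OR}}
\newcommand{\Ult}{\mathrm{Ult}}
\newcommand{\Hull}{\mathrm{Hull}}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\crit}{\mathrm{cr}}
\newcommand{\lh}{\mathrm{lh}}
\newcommand{\rg}{\mathrm{rg}}
\newcommand{\cof}{\mathrm{cof}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Tt}{\mathcal{T}}
\newcommand{\Uu}{\mathcal{U}}
\newcommand{\Xx}{\mathcal{X}}
\newcommand{\Yy}{\mathcal{Y}}
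\newcommand{\pP}{\mathfrak{P}}
\newcommand{\pow}{\mathcal{P}}
\newcommand{\ins}{\trianglelefteq}
\newcommand{\pins}{\triangleleft}
\newcommand{\rest}{\mathord{\upharpoonright}}
\newcommand{\sub}{\subseteq}
\newcommand{\up}{^{\uparrow}}

\title{Extenders in mice and iteration maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $N$ be a mouse with no largest cardinal and let $E\in N$ be a total extender. Steel asked whether $i_E$ must be an iteration map of $N$. We show that if $\Ult(N,E)$ is closed under $\om$-sequences in $N$, then $i_E$ is the iteration map of a finite normal tree. The mouse may have Woodin and superstrong cardinals. Without closure, the answer is negative as soon as $N$ has a cardinal which is strong past a measurable.

We also strengthen Schlutzenberg's theorem that cohering extenders lie on the extender sequence. The initial segment condition need not be assumed, superstrong extenders are allowed, and coherence up to $\nu(E)$ suffices when $\nu(E)$ is a cardinal of the ultrapower and has uncountable cofinality in the mouse. The cofinality hypothesis cannot be omitted.
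\end{abstract}

\section{Introduction}

Kunen \cite{kunen} proved that in $L[U]$, every countably complete ultrafilter comes from iterating $U$ finitely many times. One expects other canonical inner models likewise to have no embeddings except those supplied by their extender sequences. For a mouse $N$ and a total extender $E\in N$, Schlutzenberg \cite{extmax} poses two questions of this kind, the second suggested by Steel:
\begin{enumerate}
\item Does $E$ belong to $\es^N$?
\item Is $i_E$ the main branch embedding of an iteration tree on $N$?
\end{enumerate}
The central theorem of that paper, \cite[3.4]{extmax}, answers the first positively when $N$ is below superstrong and $(N||\lh(E),E)$ is a premouse. Steel had earlier treated wellfounded $E$ which cohere up to $\nu(E)$, with $\nu(E)$ regular in $N$. This was extended to countably complete $E$ such that $\nu(E)$ is an $N$-cardinal and $\mathcal{H}^N_{\nu(E)}\sub\Ult(N,E)$; see \cite[1.2]{defE}.

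The second question has a positive answer for countably complete ultrafilters \cite{mim}, \cite[8.1]{fsfni}. For general extenders, the closest result is due to Schindler \cite{schindler}: if the core model $K$ exists and $j:V\to W$, where $W$ is closed under $\om$-sequences and $\pow(\mathbb{R})\sub W$, then $j\rest K$ is an iteration map. It is applied to extender models below a Woodin cardinal in \cite{tall}. Inside a general mouse there is no core model theory to appeal to. Our main result does without one.

\begin{tm*}[\ref{thm:closed}]
Let $N$ be a mouse with no largest cardinal. Let $E\in N$ be a total extender, short or long, such that in $N$, the ultrapower by $E$ is wellfounded and closed under $\om$-sequences. Then $i_E:N\to\Ult(N,E)$ is the iteration map of a finite normal tree on $N$.
\end{tm*}

When $N\models\ZFC$ the same follows for all definable embeddings into countably closed inner models (\ref{cor:class}). The method also improves the known answers to the first question.

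\begin{tm*}[\ref{thm:cohere}]
Let $N$ be any mouse and $E\in N$ a short total extender. Let $\kappa=\crit(E)$, $\nu=\nu(E)$ and $U=\Ult(N|\kappa^{+N},E)$. Then $E\in\es^N$ provided that either
\begin{enumerate}[label=\textup{(\alph*)}]
\item $U||\nu^{+U}=N||\nu^{+U}$ and $E$ is not type Z, or
\item $\nu$ is a cardinal of $U$, $U|\nu=N|\nu$ and $\cof^N(\nu)>\om$.
\end{enumerate}
\end{tm*}

Part (a) implies \cite[3.4]{extmax}, and assumes neither the initial segment condition for $E$ nor the absence of superstrongs. Part (b) implies Steel's theorem, but $\nu$ need not be a cardinal of $N$.

One would most like to drop the closure hypothesis from the first theorem and the cofinality hypothesis from the second. A single example shows that neither can be dropped. In particular, the unrestricted form of Steel's question has a negative answer.

\begin{tm*}[\ref{thm:example}]
Let $N$ be a mouse with no largest cardinal, having total extenders $F,D\in\es^N$ with $\crit(F)<\crit(D)<\lh(D)<\lh(F)$. Then $N$ has a countably complete short total extender $E$ such that $U=\Ult(N,E)$ is not a normal iterate of $N$, although $\nu(E)$ is a cardinal of $U$ and $U|\nu(E)=N|\nu(E)$.
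\end{tm*}

Several of our tools are borrowed. Reflection to a countable sound hull, and the lifting of phalanx models into small segments of a mouse, come from \cite{mim,extmax,defE}. We also have to lift models that result from drops. For this we use interpolation as in \cite{square}, and where this would produce a protomouse we pass to an ultrapower of an earlier model, as in \cite{covering}. Mice which are not iterates of their cores have long been known a little beyond $0^\P$; see \cite[\S8]{cmip} and \cite{fsfni}. The absoluteness argument in \S\ref{sec:example} is in the spirit of such examples, and of the one in \cite[\S3]{adolf}; the additional point is to bring the example inside $N$. Adolf \cite{adolf} finds a similar dividing line at countable cofinality for the uniqueness of stacks of mice.

In \S\ref{sec:phalanx} we prove a comparison lemma for certain phalanxes, and criteria for their iterability. The positive results are deduced in \S\ref{sec:max}. The counterexample, in \S\ref{sec:example}, can be read independently.

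\subsection{Conventions and notation}

\textbf{Premice}: Premice have Mitchell--Steel indexing \cite{fsit,outline}, with extenders of superstrong type allowed, and fine structure is as in \cite{defE}. A \emph{mouse} is a $(0,\om_1+1)$-iterable premouse. Notation follows \cite{extmax}; thus $P|\alpha$ includes its active extender and $P||\alpha$ is passive. If $\mu$ is the largest cardinal of $P$ then $\mu^{+P}=\OR^P$. Maps between type 3 premice are extended to the unsquashed structures by the Shift Lemma, and for $\pi:P\to Q$ we set $\pi(\OR^P)=\OR^Q$. Hulls and theories of degree $e+1$ include the parameters $p_1,\ldots,p_e$. An $e$-sound $P$ is \emph{$\lambda$-sound} (at degree $e$) if $P=\Hull_{e+1}^P(\lambda\cup p)$ for some finite $p\sub\OR\setminus\lambda$ whose solidity witnesses are in $P$. A map $P\to Q$ is \emph{$e$-lifting} if it is $\mathrm{r}\Sigma_0$-elementary and sends $T_e^P$ into $T_e^Q$; see \cite{inherit}.

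\textbf{Extenders}: Short extenders are identified with their trivial completions. Recall that $E$ is \emph{type Z} if $\nu(E)=\mu+1$ for a limit ordinal $\mu=\nu(E\rest\mu)$ such that the ultrapowers by $E$ and $E\rest\mu$ have the same $\mu^+$. \emph{ISC} is the initial segment condition.

\textbf{Iteration trees}: \emph{Normal} means $k$-maximal for the relevant $k$, and a \emph{drop} is one in model or degree unless specified. The lengths of the extenders in a normal tree increase strictly, except that a superstrong extender may be followed by the type 2 active extender of the next model, with the same length. In a comparison, if both sides are active at the least disagreement with different $\nu$, only the extender with the smaller $\nu$ is used. No extender is then used on both sides.

We rely on the following results.

\begin{fact}[{\cite[9.6]{stacks}}]\label{fact:finite}
Let $P$ be $k$-sound and $(k,\om_1+1)$-iterable. If a finite $k$-maximal tree on $P$ has last model $S$ and last degree $e$, then $S$ is $(e,\om_1+1)$-iterable.
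\end{fact}

\begin{fact}[{Condensation; a case of \cite[1.1]{fsfni}}]\label{fact:cond}
Let $S$ be $e$-sound and $(e,\om_1+1)$-iterable, and let $\lambda$ be an $S$-cardinal. Let $S'$ be $(e+1)$-sound with $\rho_{e+1}^{S'}=\lambda<\rho_e^{S'}$, and suppose $\Th_{e+1}^{S'}(\lambda\cup p_{e+1}^{S'})\in S$. If there is an $e$-lifting map $S'\to S$ which is the identity on $\lambda$, then $S'\pins S$.
\end{fact}

\begin{fact}[{\cite[2.3]{defE}}]\label{fact:hull}
Let $P$ be $(e+1)$-sound and $(e,\om_1+1)$-iterable, let $\theta\leq\rho_{e+1}^P$ be an infinite $P$-cardinal, and let $x\in\mathfrak{C}_0(P)$. There is a finite $q$ such that $\Hull_{e+1}^P(\theta\cup q)$ contains $x$ and collapses to an $(e+1)$-sound $W\ins P$ with $\rho_{e+1}^W=\theta$.
\end{fact}

\begin{fact}[{\cite[2.24]{extmax}}]\label{fact:pres}
Let $C$ be $e$-sound and $(e+1)$-solid. Let $i:C\to Z$ be a non-trivial wellfounded iterated ultrapower of degree $e$, by weakly amenable short extenders with critical points $\geq\rho_{e+1}^C$. Then $Z$ is not $(e+1)$-sound. If $Z$ is $(e+1)$-solid then $\rho_{e+1}^Z=\rho_{e+1}^C$ and $p_{e+1}^Z=i(p_{e+1}^C)$.
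\end{fact}

\begin{fact}[{\cite[2.27, 2.15]{extmax}}]\label{fact:type2}
Let $X$ be a type 2 premouse and $\kappa=\crit(F^X)$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Suppose $F^X$ is over a $d$-sound $P$ with $\kappa<\rho_d^P$, and $H$ is a short extender over $X$ with $\crit(H)>\kappa^{+X}$. Then
\[ \Ult_d(P,F^{\Ult_0(X,H)})=\Ult_d(\Ult_d(P,F^X),H), \]
the maps commute, and the ultrapower map by $H$ on the right extends $i_H^X$.
\item If $\kappa^{+X}\leq\mu$ and $X$ is the $\Sigma_1$-hull of $\mu$ and a finite set, then $F^X$ is generated by $\mu$ and a finite set.
\end{enumerate}
\end{fact}

The last two facts are stated in \cite{extmax} below superstrong, but in the cases quoted their proofs do not depend on this; cf.~\cite[\S1.1]{inherit}.

\section{Phalanxes}\label{sec:phalanx}

\begin{dfn}\label{dfn:frame}
A \emph{frame} is a tuple $(M,k,U,j,\Tt,\iota)$ such that:
\begin{enumerate}[label=--]
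\item $M$ is $(k+1)$-sound and $(k,\om_1+1)$-iterable, with $\rho_{k+1}^M=\om<\rho_k^M$;
\item $U$ is a countable $k$-sound premouse with the same reals as $M$, and $j:M\to U$ is a $k$-embedding other than the identity;
\item $\iota$ is an uncountable cardinal of $U$;
\item $\Tt$ is a $k$-maximal tree on $M$ whose extenders have length $\leq\iota$, and either $\Tt$ is finite and $U|\iota=M^\Tt_\infty|\iota$, or $\lh(\Tt)=\om$ and $U|\iota$ is the common part model of $\Tt$.
\end{enumerate}
Let $\Tt'$ be $\Tt$ in the finite case, and otherwise $\Tt$ together with the branch chosen by the strategy for $M$. Note that $U$ is $(k+1)$-solid and unsound, with core $M$ and core map $j$.

Let $A$ be the set of $\mu<\iota$ which are inaccessible in $U$. For $\mu\in A$, let $\alpha(\mu)$ be the least $\alpha$ such that $\mu<\nu(E^\Tt_\alpha)$ or $\alpha+1=\lh(\Tt)$. Let $P_\mu$ be the largest segment of $M^\Tt_{\alpha(\mu)}$ with $\mu^{+P_\mu}=\mu^{+U}$. Let $d_\mu$ be the degree at which a $k$-maximal tree applies an extender with critical point $\mu$ to $P_\mu$.

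The \emph{phalanx} $\pP$ of the frame has top model $(U,k)$ and \emph{roots} $(P_\mu,d_\mu)$. A tree on $\pP$ has models $X_\alpha$ and extenders $E_\alpha\in\es_+^{X_\alpha}$, with $X_0=U$ and $\iota<\lh(E_0)$. It follows the rules of $k$-maximality, except that if $\crit(E_\alpha)=\mu<\iota$ then $X_{\alpha+1}=\Ult_{d_\mu}(P_\mu,E_\alpha)$. (In this case $\mu\in A$, and $E_\alpha$ measures exactly $\pow(\mu)\cap P_\mu$.)
\end{dfn}

Fix a frame for the rest of this section. Each $P_\mu$ is either $(d_\mu+1)$-sound with projectum $\leq\mu$, or an iterate of such a premouse by extenders whose generators are below $\mu$. So $P_\mu$ is $\mu$-sound at degree $d_\mu$.

\begin{lem}\label{lem:compare}
Suppose $\pP$ is $(\om_1+1)$-iterable. Then there are a $k$-maximal tree $\Yy$ extending $\Tt'$ by extenders of length $>\iota$, with $b^\Yy$ non-dropping and last model $Z$, and a $k$-embedding $l:U\to Z$, such that $l\rest\iota=\id$, $l\circ j=i^\Yy$ and
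\[ U||\iota^{+U}=Z||\iota^{+Z}=M^{\Tt'}_\infty||\iota^{+U}. \]
\end{lem}

\begin{proof}
Compare $\pP$ with $M^{\Tt'}_\infty$, producing $\Xx$ on $\pP$ and $\Yy$ extending $\Tt'$, with last models $X$ and $Z$. The extenders used in the comparison have length $>\iota$; call them \emph{new}. By \ref{fact:pres} $X$ is unsound, so $Z\ins X$. If $Z\pins X$ then $Z$ is sound, so $Z=M$, which is impossible since $X$ has the same reals as $M$. Thus $X=Z$. Both main branches end in the same degree $n$, the largest for which $Z$ is $n$-sound, and the usual analysis of $\Yy$ shows that $Z$ is $(n+1)$-solid.

Suppose that $b^\Xx$ starts at a root $P_\mu$, or starts at $U$ and drops. In the first case, prefix $b^\Xx$ with the branch of $\Tt$ leading to $P_\mu$. Let $C$ be the model at the last drop of the resulting branch, or $M$ if there is no drop. Then $Z$ is an iterated ultrapower of $C$ by extenders $\langle H_i\rangle$ with $\nu(H_i)\leq\crit(H_{i+1})$, at least one of which is new. By \ref{fact:pres}, $C$ is the $(n+1)$st core of $Z$ and these extenders compose to the core map. So do the extenders $\langle G_i\rangle$ used on $b^\Yy$ from its last drop onward.

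By induction $H_i=G_i$. Indeed, if the sequences agree below $i$, then $H_i$ and $G_i$ are compatible. If $\nu(H_i)<\nu(G_i)$, the ISC puts $H_i\rest\nu(H_i)$ in $Z$. But $Z$ has the same subsets of $\nu(H_i)$ as the ultrapower by $H_i$, so this is impossible. The other inequality is excluded in the same way. Hence some new extender is used on both sides, a contradiction.

So $b^\Xx$ starts at $U$ and does not drop; let $l$ be its embedding. Then $l\rest\iota=\id$ and $U||\iota^{+U}=Z||\iota^{+Z}$. By \ref{fact:pres}, $Z$ has core $M$ and core map $l\circ j$. Since $M$ is not a proper segment of any of its iterates, $b^\Yy$ does not drop, and $i^\Yy=l\circ j$. Finally, the first new extender of $\Yy$, if any, has length $\geq\iota^{+Z}$, which gives the last equality.
\end{proof}

We will obtain the iterability of $\pP$ by embedding the roots into small segments of a mouse. This can fail for a root of degree $0$ whose active extender has critical point below $\mu$, because the relevant hulls are protomice. Such roots have to be replaced first.

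\begin{dfn}\label{dfn:special}
A type 2 premouse $X$ is \emph{low} if $\kappa=\crit(F^X)\in A$ and $X||\kappa^{+X}=U|\kappa^{+U}$. In this case let $X'=\Ult_{d_\kappa}(P_\kappa,F^X)$.

Say $\mu\in A$ is \emph{special} if $d_\mu=0$, $P_\mu$ is active of type 1 or 2, and $\crit(F^{P_\mu})<\mu$. Then $P_\mu$ is of type 2, as $\mu$ is inaccessible in it, and $P_\mu$ is low.

For low $X$ define $X\up$ by recursion on $\kappa=\crit(F^X)$. If $\kappa$ is not special, let $X\up=X'$, with degree $d_\kappa$. If $\kappa$ is special, then $X'$ is low and $\crit(F^{X'})<\kappa$; let $X\up=(X')\up$. Let $r(X)\geq1$ be the number of ultrapowers taken.

For special $\mu$ let $S_\mu=P_\mu\up$, and let $e_\mu$ be its degree. For other $\mu\in A$ let $(S_\mu,e_\mu)=(P_\mu,d_\mu)$. For $B\sub A$, let $\pP^B$ be $\pP$ with the root $(S_\mu,e_\mu)$ in place of $(P_\mu,d_\mu)$ for each $\mu\in B$.
\end{dfn}

For special $\mu$, $S_\mu$ is the last model of a finite normal tree on $M$: continue $\Tt\rest(\alpha(\mu)+1)$ with $F^{P_\mu}$, and then with the active extenders of the successive models. For other $\mu$, it is a segment of the last model of $\Tt\rest(\alpha(\mu)+1)$.

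Let $X$ be low and let $e$ be the degree of $X\up$. Since type 2 extenders are not superstrong, induction on $r(X)$ gives
\begin{equation}\label{eqn:agree}
X\up|\OR^X=X||\OR^X,\text{ and }\OR^X\text{ is a cardinal of }X\up\text{ below }\rho_e^{X\up}.
\end{equation}
If $H$ is a short extender over $X$ with $\crit(H)>\crit(F^X)^{+X}$, the same induction and \ref{fact:type2}(a) give
\begin{equation}\label{eqn:commute}
\Ult_0(X,H)\up=\Ult_e(X\up,H),
\end{equation}
with the ultrapower map of $X\up$ extending that of $X$.

\begin{lem}\label{lem:roots}
Let $\mu\in A$, $S=S_\mu$ and $e=e_\mu$. Then $S||\mu^{+S}=U|\mu^{+U}$, and:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $S=\Hull_{e+1}^S(\mu\cup t)$ for some finite $t$.
\item There is an $S$-cardinal $\lambda\in[\mu,\rho_e^S)$ such that $S$ is $\lambda$-sound, and such that $\lambda\leq\crit(F^S)$ if $e=0$ and $S$ is active of type 1 or 2.
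\end{enumerate}
\end{lem}

\begin{proof}
If $\mu$ is not special, take $\lambda=\mu$. Suppose $\mu$ is special. The agreement follows from (\ref{eqn:agree}). If a low $X$ is the $\Sigma_1$-hull of $\mu$ and a finite set, and $\kappa=\crit(F^X)<\mu$, then $F^X$ is generated by $\mu$ and a finite set, by \ref{fact:type2}(b). As $P_\kappa$ is $\kappa$-sound, $X'$ is again the hull of $\mu$ and a finite set, at its degree. Starting from $X=P_\mu$, this gives (a).

For (b), write $S=\Ult_e(P_\kappa,G)$, where $\kappa$ is not special and $G$ is the last extender applied. Let $\lambda=i_G(\kappa)>\mu$. The generators of $G$ are below $\lambda$ and $P_\kappa$ is $\kappa$-sound, so $S$ is $\lambda$-sound. If $e=0$ and $P_\kappa$ has type 1 or 2, then $\kappa\leq\crit(F^{P_\kappa})$, so $\lambda\leq\crit(F^S)$.
\end{proof}

\begin{lem}\label{lem:simulate}
If $\pP^B$ is $(\om_1+1)$-iterable for some $B\sub A$, then so is $\pP$.
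\end{lem}

\begin{proof}
We convert a tree $\Xx$ on $\pP$ into a tree $\Xx^*$ on $\pP^B$ by omitting some extenders. Certain nodes of $\Xx$ will be \emph{marked}, and $E_\alpha$ is \emph{skipped} if $\alpha$ is marked and $E_\alpha=F^{X_\alpha}$. The node $0$ is unmarked, and a limit node is marked iff all its sufficiently large predecessors are. The node $\alpha+1$ is marked iff either
\begin{enumerate}[label=--]
\item $E_\alpha$ is applied to a root $P_\mu$ with $\mu$ special, and $\mu\in B$ or $E_\alpha$ is skipped; or
\item $E_\alpha$ is applied to $X_\gamma$ for a marked $\gamma$, without a drop in model.
\end{enumerate}
If $\alpha$ is marked, then $X_\alpha$ is a degree $0$ iterate of some special $P_\mu$, with critical points $\geq\mu$, so it is low. Set $X_\alpha^*=X_\alpha\up$ and $r(\alpha)=r(X_\alpha)$. If $\alpha$ is unmarked, set $X_\alpha^*=X_\alpha$ and $r(\alpha)=0$.

If $E_\alpha$ is skipped then $X_{\alpha+1}=X_\alpha'$, so $X_{\alpha+1}^*=X_\alpha^*$ and $r(\alpha+1)=r(\alpha)-1$. Partition the nodes into \emph{blocks}, placing $\alpha$ and $\alpha+1$ together just when $E_\alpha$ is skipped. Blocks are finite. The nodes of $\Xx^*$ are the blocks. The model at a block $I$ is the common value of $X_\alpha^*$ for $\alpha\in I$, with its degree, and the extender at $I$ is $E_{\max I}$. By (\ref{eqn:agree}) this extender is on the sequence of that model.

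We check that $\Xx^*$ follows the rules for $\pP^B$. Let $E_\beta$ be unskipped and $\mu=\crit(E_\beta)$. If $\mu<\iota$, then applying $E_\beta$ to the root of $\pP^B$ at $\mu$ gives $X_{\beta+1}^*$; when that root was replaced, this is (\ref{eqn:commute}). Suppose $\mu\geq\iota$, and let $\gamma$ be least with $\mu<\nu(E_\gamma)$. As the $\nu(E_\alpha)$ are non-decreasing, the block of $\gamma$ is the predecessor required in $\Xx^*$. If $\gamma$ is unmarked, both trees take the same ultrapower. If $\gamma$ is marked, then by (\ref{eqn:agree}) either both trees drop to the same proper segment of $X_\gamma$, or neither drops and (\ref{eqn:commute}) applies. In all cases the next model of $\Xx^*$ is $X_{\beta+1}^*$. Its wellfoundedness implies that of $X_{\beta+1}$.

At a limit stage, let $c$ be the branch of $\Xx^*$ chosen by the strategy. For $I\in c$, the extender leading to the next block of $c$ is applied in $\Xx$ to some node $\gamma_I\in I$. The numbers $r(\min I)$ are non-increasing along $c$, and there is a strict decrease after $I$ whenever $\gamma_I\neq\min I$. So $\gamma_I=\min I$ on a tail of $c$, and the nodes $\min I$ from this tail determine a cofinal branch $b$ of $\Xx$. On this tail the trees have the same drops, and the maps of $\Xx^*$ extend those of $\Xx$. Hence $X_b$ is wellfounded and $X_b^*$ is the direct limit along $c$. We choose $b$.
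\end{proof}

\begin{dfn}
A \emph{lifting} of $\pP^B$ into a premouse $K$ consists of:
\begin{enumerate}[label=--]
\item a segment $W\pins K$ and a $k$-lifting map $\sigma:U\to W$; and
\item for each $\mu\in A$, a segment $W_\mu\pins K$ and a map $\sigma_\mu$ from the root at $\mu$ into $W_\mu$, lifting at the degree of that root, such that $\sigma_\mu$ agrees with $\sigma$ on $U|\mu^{+U}$ and $\sigma(\mu)^{+W_\mu}\leq\sigma(\mu)^{+W}$.
\end{enumerate}
\end{dfn}

\begin{lem}\label{lem:copy}
If $\pP^B$ has a lifting into a mouse $K$, then $\pP^B$ is $(\om_1+1)$-iterable, and hence so is $\pP$.
\end{lem}

\begin{proof}
This is the standard copying construction, as used in \cite[\S\S2,7]{mim} and in the proof of \cite[2.12]{defE}. A tree $\Xx$ on $\pP^B$ is copied to a tree $\Uu$ on $K$. We maintain $\deg^\Xx(\alpha)$-lifting maps $\sigma_\alpha:X_\alpha\to K_\alpha$, where $K_\alpha$ is a segment of the corresponding model of $\Uu$. Here $\sigma_0=\sigma$, and every $\sigma_\alpha$ agrees with $\sigma$ on $U|\iota$.

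Only the steps with $\mu=\crit(E_\alpha)<\iota$ need checking. The copy of $E_\alpha$ has critical point $\sigma(\mu)$ and measures all subsets of $\sigma(\mu)$ in $W$, hence all those in $W_\mu$. So $\Uu$ applies it to some $K^*$ with $W_\mu\ins K^*\ins K$. If $K^*=W_\mu$, the degree is at least that of the root. Let $K_{\alpha+1}$ be the image of $W_\mu$, and define $\sigma_{\alpha+1}$ from $\sigma_\mu$ and $\sigma_\alpha$ by the Shift Lemma.

The usual adjustments apply. For type 3 models one may have to shorten the active extender of $K_\alpha$, or insert a step in $\Uu$. After a superstrong extender, $\Uu$ may be monotone only in the $\nu$'s of its extenders, and normal iterability covers such trees \cite[2.7]{defE}. The last assertion follows from \ref{lem:simulate}.
\end{proof}

The maps $\sigma_\mu$ will come from the next lemma. This is where uncountable cofinality is needed.

\begin{lem}\label{lem:small}
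Let $\pi:\bar S\to S$ be a near $e$-embedding, where $S$ is $(e,\om_1+1)$-iterable. Let $\bar\mu<\rho_e^{\bar S}$ be an $\bar S$-cardinal and $\mu=\pi(\bar\mu)$. Suppose $\bar S=\Hull_{e+1}^{\bar S}(\bar\mu\cup t)$ with $t$ finite, and that either
\begin{enumerate}[label=\textup{(\roman*)}]
\item $S$ is $(e+1)$-sound and $\mu<\rho_{e+1}^S$; or
\item $S=\Hull_{e+1}^S(\mu\cup\pi(t))$, $\sup\pi``\bar\mu^{+\bar S}<\mu^{+S}$, and \ref{lem:roots}\textup{(b)} holds of $\bar S,\bar\mu$.
\end{enumerate}
Then there are $W\pins S$ with $\OR^W<\mu^{+S}$, and a near $e$-embedding $\bar S\to W$ which agrees with $\pi$ on $\bar S||\bar\mu^{+\bar S}$.
\end{lem}

\begin{proof}
Assume (i). Apply \ref{fact:hull} to $S$ with $\theta=\mu$ and $x=(\mu,\pi(t))$. The hull contains $\rg(\pi)$, and its collapse $W$ is a proper segment of $S$ projecting to $\mu$. Compose $\pi$ with the collapse map, which fixes subsets of $\mu$.

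Assume (ii). We first show that $\eta=\sup\pi``\rho_e^{\bar S}$ is less than $\rho_e^S$. Stratify $\Hull_{e+1}^{\bar S}(\bar\mu\cup t)$ according to the stage $\zeta<\rho_e^{\bar S}$ at which witnesses appear, as in \cite[2.23]{extmax}. The ordinals below $\min(\zeta,\bar\mu^{+\bar S})$ obtained by stage $\zeta$ form a set $Y_\zeta\in\bar S$, of size at most $\bar\mu$ in $\bar S$. So $Y_\zeta$ is bounded in $\bar\mu^{+\bar S}$. If $\eta=\rho_e^S$, then the sets $\pi(Y_\zeta)$ cover $\mu^{+S}$, contrary to (ii).

Let $\bar\lambda$ witness \ref{lem:roots}(b), with solid parameter $p$, and let $\lambda=\pi(\bar\lambda)$. Let $S'$ be the degree $e$ ultrapower of $\bar S$ by the long extender derived from $\pi$, with measures on $[\bar\lambda]^{<\om}$ and support $\lambda$. We get an $e$-embedding $i:\bar S\to S'$ and an $e$-lifting map $\tau:S'\to S$ with
\[ \tau\circ i=\pi,\qquad\tau\rest(\lambda+1)=\id,\qquad\sup\tau``\rho_e^{S'}=\eta. \]
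The structure $S'$ is a premouse. The only doubtful case is that $e=0$ and $\bar S$ has type 1 or 2. But then $\bar\lambda\leq\crit(F^{\bar S})$, so $i$ is continuous at $\crit(F^{\bar S})^{+\bar S}$, and $F^{S'}$ is total on $S'$.

Now $S'=\Hull_{e+1}^{S'}(\lambda\cup i(p))$, and $i(p)$ is solid. Since $\tau$ is cofinal in $\eta<\rho_e^S$, the theory $\Th_{e+1}^{S'}(\lambda\cup i(p))$ can be read off from stage $\eta$ of the stratification of $S$, so it belongs to $S$. As $\lambda$ is an $S$-cardinal and $S|\lambda=S'|\lambda$, it follows that $\rho_{e+1}^{S'}=\lambda$ and that $S'$ is $(e+1)$-sound. By \ref{fact:cond}, $S'\pins S$. Finally, $i$ agrees with $\pi$ on $\bar S||\bar\mu^{+\bar S}$. Apply \ref{fact:hull} to $S'$ with $\theta=\mu\leq\lambda$ and $x=(\mu,i(t))$, and compose $i$ with the collapse map as before.
\end{proof}

\section{Extender maximality}\label{sec:max}

\begin{tm}\label{thm:closed}
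Let $N$ be a mouse with no largest cardinal. Let $E\in N$ be a total extender, short or long, such that in $N$, the ultrapower by $E$ is wellfounded and closed under $\om$-sequences. Then there is a finite $0$-maximal tree $\Tt$ on $N$ such that $b^\Tt$ does not drop, $M^\Tt_\infty=\Ult(N,E)$ and $i^\Tt=i_E$.
\end{tm}

\begin{proof}
We may assume $i_E\neq\id$. Let $U^*=\Ult(N,E)$. Fix an $N$-cardinal $\eta$ with $E\in N|\eta$, and let $Q=N|\eta^{++N}$. Then $Q\models\ZFC^-$, and $i_E(Q)=\Ult(Q,E)$ is a countably closed transitive class of $Q$. It suffices to find the tree on $Q$, since on $N$ it has the same branch extender.

By \ref{fact:hull} there are $M=\J(\bar Q)\pins N$, with $\rho_1^M=\om$, and a $\Sigma_1$-elementary $\pi:M\to\J(Q)$ in $N$, with $\pi(\bar Q)=Q$ and $E\in\rg(\pi)$. Bars denote preimages. The map $\pi\rest\bar Q$ is fully elementary. For any extender $G\in\bar Q$ over $\bar Q$ we have $\Ult_0(M,G)=\J(\Ult(\bar Q,G))$, so $\pi$ induces near $0$-embeddings from such models to their counterparts over $Q$. Let $U=\Ult_0(M,\bar E)$ and let $j:M\to U$ be the ultrapower map.

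\begin{clm*}
Let $(M,0,U,j,\Tt,\iota)$ be a frame such that $\iota$ and the sequence of extenders of $\Tt$ are in $\bar Q$. Then its phalanx $\pP$ is $(\om_1+1)$-iterable.
\end{clm*}

\begin{proof}
We first lift $\pP^A$ into $U^*$. Let $W=\J(i_E(Q))\pins U^*$, and let $\sigma:U\to W$ be induced by $\pi$.

Let $\bar\mu\in A$ and $\mu=\pi(\bar\mu)$. Then $\pi$ maps the root $\bar S=S_{\bar\mu}$ into a model $S$ defined in the same way over $Q$, with $S||\mu^{+S}=U^*|\mu^{+U^*}$. By \ref{fact:finite}, $S$ is iterable. If there is no drop on the way to $\bar S$, then $S$ is $1$-sound with $\rho_1^S=\OR^Q>\mu$, so \ref{lem:small}(i) holds. Otherwise $\bar S\in\bar Q$, and $\pi\rest\bar S$ is fully elementary. Since $U^*$ is countably closed, $\mu^{+U^*}$ has uncountable cofinality in $N$, so $\pi$ is not cofinal in it. By \ref{lem:roots}, then, \ref{lem:small}(ii) holds. In either case \ref{lem:small} gives $W_{\bar\mu}\pins U^*|\mu^{+U^*}$ and $\sigma_{\bar\mu}$ as required.

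This construction takes place in $N$, where $\pP^A$ is hereditarily countable. By countable closure, the whole lifting belongs to $U^*$. So $U^*$ satisfies the $\Sigma_1$ statement that $\pP^A$ has a lifting into it. Since $i_E(\pP^A)=\pP^A$, the same is true of $N$. Now apply \ref{lem:copy}.
\end{proof}

We build a $0$-maximal tree $\Tt$ on $M$ by comparing $M$ with $U$, without moving $U$. Suppose we have $\Tt\rest(n+1)$, and $U$ agrees with $M^\Tt_n$ below some uncountable $U$-cardinal which bounds the lengths used so far. (For $n=0$, $\om_1^U$ is such a cardinal.) Let $\iota_n\leq\OR^{\bar Q}$ be the largest $U$-cardinal with $U|\iota_n=M^\Tt_n||\iota_n$. If $\iota_n=\OR^{\bar Q}$, stop. Otherwise $M^\Tt_n|\iota_n$ is active. For if it were passive we would have a frame, and the Claim and \ref{lem:compare} would give agreement below $\iota_n^{+U}$. Let $E^\Tt_n$ be its active extender. Then $U|\iota_n=M^\Tt_{n+1}||\iota_n$, so we can continue.

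Suppose the process never stops. It is definable over $\bar Q$, so the sequence of its extenders is in $\bar Q$. At most two of them have any given length, so with $\iota=\sup_n\iota_n$ we again have a frame. Let $b$ be the branch of $\Tt'$, and let
\[ s=\langle\crit(E^\Tt_n)\mid n<\om\rangle. \]
By countable closure $s\in U||\iota^{+U}$, so $s\in M^\Tt_b$ by the Claim and \ref{lem:compare}. Choose $m\in b$, past all drops, with $s\in\rg(i^\Tt_{mb})$. Then every $s(n)$ is in $\rg(i^\Tt_{mb})$. But $\crit(i^\Tt_{mb})=s(n)$, where $n+1$ is the successor of $m$ in $b$. This is a contradiction.

So $\Tt$ is finite, and $M^\Tt_\infty$ agrees with $U$ below $\OR^{\bar Q}$. Models on dropping branches are elements of $\bar Q$, so $b^\Tt$ does not drop and $M^\Tt_\infty=U$. Both $j$ and $i^\Tt$ are the core map of $U$, so they are equal. Applying $\pi$ gives the desired tree on $Q$.
\end{proof}

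\begin{cor}\label{cor:class}
Let $N\models\ZFC$ be a mouse. Let $j:N\to U$ be an elementary embedding, definable from parameters over $N$, such that $U$ is transitive and closed under $\om$-sequences in $N$. Then $j$ is the iteration map of a finite normal tree on $N$.
\end{cor}

\begin{proof}
Work in $N$. For a $U$-cardinal $\lambda$ of uncountable cofinality, the hull $\{j(f)(a)\mid a\in U|\lambda\}$ is countably closed. By \ref{thm:closed}, its collapse is the last model of a finite tree $\Tt_\lambda$. The part of $\Tt_\lambda$ which uses extenders of length $<\lambda$ is determined by $U|\lambda$, so these parts increase with $\lambda$. They are all finite, so by Replacement they are eventually constant, say with value $\Tt$. Then $M^\Tt_\infty=U$.

It remains to recall that two $\Sigma_n$-definable elementary embeddings of $N$ into the same premouse are equal. Otherwise, consider the least ordinal at which any such pair differs. It is definable without parameters, so the two embeddings agree on it after all.
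\end{proof}

\begin{tm}\label{thm:cohere}
Let $N$ be a mouse and $E\in N$ a short total extender. Let $\kappa=\crit(E)$, $\nu=\nu(E)$ and $U=\Ult(N|\kappa^{+N},E)$, which is not assumed to be fully wellfounded. Suppose that either
\begin{enumerate}[label=\textup{(\alph*)}]
\item $U||\nu^{+U}=N||\nu^{+U}$ and $E$ is not type Z, or
\item $\nu$ is a cardinal of $U$, $U|\nu=N|\nu$ and $\cof^N(\nu)>\om$.
\end{enumerate}
Then $E\in\es^N$.
\end{tm}

\begin{proof}
Let $\lambda=\nu^{+U}$ in case (a) and $\lambda=\nu$ in case (b), and regard $E$ as having support $\lambda$. In both cases $U||\lambda=N||\lambda$ and $E$ is not type Z. Since $E\notin U$, we have $\lambda<\OR^N$. Moreover $\cof^N(\lambda)>\om$. For in case (a), given $\alpha<\kappa^{+N}$, the ordinals $i_E(f)(a)<\lambda$ with $f\in N|\alpha$ and $a\in[\nu]^{<\om}$ form a set of size $\nu$ in $U$. These bounded sets increase with $\alpha$ and cover $\lambda$, so $\cof^N(\lambda)=\kappa^{+N}$.

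Let $\theta$ be the $N$-cardinality of $\lambda$, so $\theta>\kappa$. Fix $R\pins N$ such that $N|\lambda\ins R$, $\rho_\om^R=\theta$, and $E$ is definable from parameters over $R$. Take $k\geq1$ with $\rho_k^R=\theta$, large enough to reflect the finitely many first-order facts about $R,E,\lambda$ used below. By \ref{fact:hull}, fix $M\pins N$ with $\rho_{k+1}^M=\om$ and a near $k$-embedding $\pi:M\to R$ in $N$, with the relevant parameters in its range. Bars denote preimages. Note that $\sup\pi``\bar\lambda<\lambda$.

Let $\bar U=\Ult_k(M,\bar E)$, with ultrapower map $j$. Let $\Tt$ be the tree on $M$ which uses just $F^{M|\bar\lambda}$ if $M|\bar\lambda$ is active, and is trivial otherwise. Then $\bar U|\bar\lambda=M^\Tt_\infty|\bar\lambda$. The set $A$ and the roots depend only on $M$ and $\bar\lambda$, so they are defined whether or not $\bar U$ is wellfounded.

\begin{clm*}
$\bar U$ is wellfounded, so $(M,k,\bar U,j,\Tt,\bar\lambda)$ is a frame, and its phalanx is $(\om_1+1)$-iterable.
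\end{clm*}

\begin{proof}
Let $B$ be the set of $\bar\mu\in A$ with $\bar\mu^{+\bar U}=\bar\lambda$; it has at most one element. We lift $\pP^B$ into $N$, by maps which agree with $\pi$ on the required segments of $M||\bar\lambda$. If $\bar\mu\in A\setminus B$ then $P_{\bar\mu}\ins M$. We use $\pi\rest P_{\bar\mu}$, mapping into the corresponding segment of $R$.

Suppose $\bar\mu\in B$, and let $\mu=\pi(\bar\mu)$. Copy the finite tree leading to $\bar S=S_{\bar\mu}$ onto $R$ via $\pi$. By the choice of $k$, the copy has the same drops and degrees. We get an iterable $S$ with $S||\mu^{+S}=N||\lambda$, and a near $e_{\bar\mu}$-embedding $\bar S\to S$ which agrees with $\pi$ on $M||\bar\lambda$. If there is a drop on the way to $\bar S$, then the proof of \ref{lem:roots}(a) applies to $S$ too, and \ref{lem:small}(ii) holds. Otherwise $S$ is either $R$, with $\mu<\theta$, or the degree $k$ ultrapower of $R$ by an extender whose critical point is below $\theta=\rho_{k+1}^R$ and is sent to $\mu$ or above. So $S$ is $(k+1)$-sound with $\rho_{k+1}^S>\mu$, and \ref{lem:small}(i) holds. Thus we get $W_{\bar\mu}\pins N||\lambda$ and $\sigma_{\bar\mu}$.

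It remains to lift $\bar U$, which is done as in the proof of \cite[3.6]{extmax}. Fix $\gamma<\lambda$ above $\sup\pi``\bar\lambda$, and also above $\OR^{W_{\bar\mu}}$ if $B=\{\bar\mu\}$. Let $\vartheta$ be the largest cardinal of $N||\lambda$ if there is one, and otherwise any cardinal of $N||\lambda$ above $\gamma$. Then $\vartheta\leq i_E(\kappa)$. Use \ref{fact:hull} to get $M'\pins N|\kappa^{+N}$, projecting to $\kappa$, and a near $k$-embedding $\pi':M\to M'$ agreeing with $\pi$ on $\pow(\bar\kappa)$. As $i_E$ is continuous at $\kappa^{+N}$, we can arrange that $\gamma<i_E(\kappa^{+M'})$.

The conclusion of \ref{fact:hull} for $M'$ is first order, so it holds of $i_E(M')$ in $U$. Apply it with cardinal $\vartheta$ and parameter $(\vartheta,\gamma,i_E(\pi'(p_{k+1}^M)))$. The hull contains $\gamma+1$ and $\rg(i_E\circ\pi')$. Its collapse $W$ projects to $\vartheta$, so $W\pins U||\lambda=N||\lambda$. In particular, $W$ is wellfounded.

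Let $f$ be an $\mathrm{r}\Sigma_k^M$ function defined from a parameter $x$. Let $f^*$ be defined in the same way over $W$ from the collapse of $i_E(\pi'(x))$, and set
\[ \sigma([a,f]^{M,k}_{\bar E})=f^*(\pi(a)). \]
This is the Shift Lemma map followed by the collapse. By \L o\'s's theorem, it is a well-defined $k$-lifting map $\bar U\to W$. So $\bar U$ is wellfounded. By the choice of $\gamma$, $\sigma$ agrees with $\pi$ on $M||\bar\lambda$, and we have a lifting of $\pP^B$ into $N$. Apply \ref{lem:copy}.
\end{proof}

It suffices to show $\bar E\in\es_+^M$. Let $\Yy,Z,l$ be given by \ref{lem:compare}. Call the extenders of $\Yy$ beyond $\Tt$ \emph{new}. Each new extender $H$ has $\nu(H)\geq\bar\lambda$, because $\bar\lambda$ is a cardinal of $Z||\lh(H)$. Let $G$ be the first extender on $b^\Yy$. Since $l\circ j=i^\Yy$ and $l\rest\bar\lambda=\id$, the extenders $G$ and $\bar E$ agree up to $\min(\nu(G),\bar\lambda)$.

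If $\nu(G)>\bar\lambda$, then the ISC puts $\bar E\rest\nu(\bar E)$ in $Z$, as it is not type Z. Being coded by a subset of $\bar\lambda$, it is then in $\bar U$, which is impossible. So $\nu(G)\leq\bar\lambda$.

Suppose $G$ is new. Then $\nu(G)=\bar\lambda$, so $G=\bar E$, we are in case (b), and $\Tt$ is trivial. Now $\lh(G)=\bar\lambda^{+Z}$, no new extender is shorter, and $G$ is not of type 2. So $G$ is the first extender of $\Yy$, and $\bar E\in\es_+^M$.

Suppose instead that $G=F^{M|\bar\lambda}$, so we are in case (a). If $\nu(G)=\nu(\bar E)$ we are done. Otherwise $\bar E$ has a generator in $[\nu(G),\bar\lambda)$. So $b^\Yy$ has a second extender $H$, with critical point $\mu\in[\nu(G),\bar\lambda)$. As $\mu$ is inaccessible in $M||\bar\lambda$, we get that $\mu=\nu(G)$ is a limit of generators of $G$, and $\bar\lambda=\mu^{+\bar U}$. Since $H$ is new, the rest of $b^\Yy$ has critical points $\geq\bar\lambda$. Every ordinal in $(\mu,\bar\lambda)$ has the form $i_H(f)(\mu)$ with $f\in M^\Tt_1$, so it is generated by $\mu+1$ with respect to $\bar E$. Thus $\nu(\bar E)=\mu+1$ and $\lh(\bar E\rest\mu)=\bar\lambda=\lh(\bar E)$. So $\bar E$ is type Z, a contradiction.
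\end{proof}

\section{An extender which is not an iteration map}\label{sec:example}

The idea is to represent a segment of $N$ as the ultrapower of another premouse, one which has a measure that $N$ lacks. Such a representation exists in a generic extension. If the segment is a countable union of sets which it considers small, then there is also one in $N$.

\begin{tm}\label{thm:example}
Let $N$ be a mouse with no largest cardinal, having total extenders $F,D\in\es^N$ with $\crit(F)<\crit(D)<\lh(D)<\lh(F)$. Then there is a short total extender $E\in N$, countably complete in $N$, such that with $U=\Ult(N,E)$ and $\nu=\nu(E)$:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\nu$ is a cardinal of $U$, $U|\nu=N|\nu$ and $\cof^N(\nu)=\om$;
\item $U$ is not the last model of any normal tree on $N$.
\end{enumerate}
\end{tm}

\begin{proof}
Write $\kappa=\crit(F)$ and $\kappa^+=\kappa^{+N}$. We may assume that $D$ is the first total extender with its critical point, so it is a normal measure. Fix a successor cardinal $\eta>\lh(F)$ of $N$, and let $Q=N|\eta^{++N}$. Apply \ref{fact:hull} to $\J(Q)$ with $\theta=\kappa^+$. This gives $Q_0\pins N$ and an elementary $\pi:Q_0\to Q$ in $N$, such that $\kappa^+\cup\{F,D,\eta\}\sub\rg(\pi)$, and $Q_0=\Hull_\om^{Q_0}(\kappa^+\cup q)$ for some finite $q$. Bars denote preimages. Let $R=Q_0|\bar\eta$ and $\delta=\crit(\bar D)$.

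For each $n$, the elements of $R$ which are $\Sigma_n$-definable over $Q_0$ from $\kappa^+\cup q$ form a set of size $\kappa^+$ in $Q_0$. Since $\bar\eta>\kappa^+$ is regular in $Q_0$, this set is in $R$. So there is $\langle g_n\mid n<\om\rangle\in N$ such that each $g_n\in R$ is a function on $\kappa^+$ and
\begin{equation}\label{eqn:cover}
R=\bigcup_{n<\om}\rg(g_n).
\end{equation}

For $\mu<\delta$, say that $Y\prec R$ is \emph{$\mu$-good} if $\kappa^+\cup\{\bar F,\bar D\}\sub Y$, $Y\cap\delta=\mu$, and for all $X\in Y\cap\pow(\delta)$,
\[ X\in\bar D\iff\mu\in X. \]
Say that such a $Y$ \emph{generates} $R$ if every element of $R$ is $h(\mu)$ for some $h\in Y$.

\begin{clm*}
For some $\mu$, there is a $\mu$-good $Y\in N$ which generates $R$.
\end{clm*}

\begin{proof}
Let $i:Q_0\to Q_1=\Ult(Q_0,\bar D)$; this ultrapower is wellfounded. With respect to $i(R,\bar F,\bar D)$, the set $i``R$ is $\delta$-good and generates $i(R)$. The existence of a good generating set is $\Sigma^1_1$ in a real coding $i(R)$. So over $Q_1$ it is forced by $\mathrm{Col}(\om,i(R))$. By elementarity, in a generic extension of $Q_0$ there are $\mu$ and a $\mu$-good $Y^*$ which generates $R$.

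In $N$, consider the tree of sequences $\langle h_0,\ldots,h_{n-1}\rangle$ from $R$ such that $h_m(\mu)=g_m$ for all $m<n$, and
\[ \Hull_\om^R(\mu\cup\{\bar F,\bar D,h_0,\ldots,h_{n-1}\})\text{ is }\mu\text{-good.} \]
Choosing the $h_m$ from $Y^*$ gives an infinite branch. By absoluteness, there is an infinite branch in $N$. Let $Y$ be the union of the hulls along it, so $Y$ is $\mu$-good. By (\ref{eqn:cover}), every element of $R$ is $h_m(\mu)(\alpha)$ for some $m$ and some $\alpha<\kappa^+$. Since $\kappa^+\sub Y$, this shows that $Y$ generates $R$.
\end{proof}

Let $u:R'\to R$ be the uncollapse of $Y$, with $u(F',D')=(\bar F,\bar D)$. Then $\crit(u)=\mu>\kappa^+$ and $u(\mu)=\delta$. By goodness, $D'$ is the normal measure derived from $u$, and since $Y$ generates $R$, we have $R=\Ult(R',D')$. Let $\xi=\lh(D')$. By coherence, and because $R\pins N$,
\begin{equation}\label{eqn:disagree}
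N|\xi=R'||\xi\text{ is passive, while }R'|\xi\text{ is active.}
\end{equation}

The map $\pi\circ u$ fixes $\pow(\kappa)$ pointwise. So $F'$ is $N$-total, and is isomorphic to a subextender of $F$. In particular, $F'$ is countably complete in $N$. The model $U'=\Ult(N,F')$ agrees with $R'$ below $\lh(F')$, which is a cardinal of $U'$ above $\xi$.

Let $\nu=\mu^{+R'}=\mu^{+U'}$ and $E=F'\rest\nu$. By the ISC, $\nu$ is a limit of generators of $F'$, so $\nu=\nu(E)$. The factor map $U\to U'$ is the identity on $\nu$. In $U'$, both $\nu$ and $\xi$ are definable from $\mu$, since $\xi$ is the least index above $\nu$ of an extender with critical point $\mu$. Also $\xi$ has cardinality $\nu$ there. So the factor map is the identity on $\xi+1$, and $U|\xi=R'|\xi$.

It follows that $\nu=\mu^{+U}$ and $U|\nu=N|\nu$. Since $\nu=\mu^{+R}$ is regular in $R$, each $\rg(g_n)\cap\nu$ is bounded in $\nu$. So $\cof^N(\nu)=\om$ by (\ref{eqn:cover}), proving (a).

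For (b), suppose that $U$ is the last model of a normal tree on $N$. The least disagreement between $N$ and $U$ is then at the index of the first extender of the tree, where $N$ is active. But by (\ref{eqn:disagree}), the least disagreement is at $\xi$, where $N$ is passive.
\end{proof}

\begin{rem}
In this example, $U$ has a measurable cardinal $\mu$ such that $\cof^N(\mu^{+U})=\om$. We do not know whether this is the only obstruction, that is, whether $i_E$ is an iteration map whenever $E$ is countably complete and $U$ has no such $\mu$. Without countable closure the tree can be infinite, and our proof needs its branches to belong to $N$.
\end{rem}

\end{document}
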